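\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\ff}{\varphi}
\newcommand{\Z}{\mathscr Z}
\newcommand{\Hi}{\mathscr H}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\T}{\mathscr T}
\newcommand{\NN}{\mathscr N}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Solitary waves of the BO--ZK equation]{A short proof of existence, stability and decay of solitary waves of the generalized BO--ZK equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esfahani, Pastor and Bona showed that the equation
\[
u_t+u^pu_x-\Hi u_{xx}+u_{xyy}=0,\qquad (x,y)\in\rr^2,
\]
has ground-state solitary waves for $0<p<4$, and that they form a stable set for $0<p<4/3$. We give a short, self-contained proof. One inequality, applied to perturbations of a minimizing sequence, gives existence and compactness. Applied to dilations, it gives stability. The spatial decay of the waves is obtained from a single Neumann series.
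\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the solitary-wave theory of the generalized Benjamin-Ono--Zakharov-Kuznetsov (BO--ZK) equation
\begin{equation}\label{evol}
u_t+u^pu_x+\alpha\Hi u_{xx}+\varepsilon u_{xyy}=0,\qquad (x,y)\in\rr^2,\quad t>0.
\end{equation}
The operator $\Hi$ is the Hilbert transform in $x$, so $\Hi\partial_x$ has symbol $|\xi|$. The parameters are $\alpha\ne0$, $\varepsilon=\pm1$ and $p=k/m>0$, a fraction in lowest terms with $m$ odd. The case $p=1$ is a model of electromigration in thin conductors \cite{LMSV}. For the initial-value problem, see \cite{CP,Na,RV}.

A solitary wave is a solution $\ff(x-ct,y)$, $c\neq0$, whose profile has finite energy and satisfies
\begin{equation}\label{profile}
c\ff-\alpha\Hi\ff_x-\varepsilon\ff_{yy}=\frac{\ff^{p+1}}{p+1}.
\end{equation}
Let $\alpha<0$, $\varepsilon=1$ and $c>0$. The main result of Esfahani, Pastor and Bona \cite[Theorems 2.2 and 3.8]{EPB} is that \emph{ground states exist for $0<p<4$, and the set of ground states is stable in the energy space for $0<p<4/3$}. Their existence proof uses concentration-compactness \cite{Lions} and Calder\'on's commutator estimate. Their stability proof studies the least action as a function of $c$ and assigns a speed to each function near the ground states.

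The simplest later treatment that we know is that of Bahri, Ibrahim and Kikuchi \cite{BIK}, who meet the same profile equation in a half-wave--Schr\"odinger model. They use an anisotropic Gagliardo--Nirenberg inequality, its localization to squares, a fractional Rellich theorem, the Brezis--Lieb lemma and strict subadditivity. They also solve two variational problems: one on the Nehari manifold for the ground states, and one at fixed mass for stability. Gou, Hajaiej and Stefanov \cite{GHS} obtain existence from Steiner symmetrization and a compact embedding. That argument does not control arbitrary minimizing sequences, as the stability proof requires.

None of these tools is used below. The proof has three steps.
\begin{enumerate}[(1)]
\item One estimate for dyadic frequency blocks gives the embedding of the energy space, its local compactness, and a non-zero weak limit (Lemma \ref{compact}).
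\item The embedding inequality with its best constant, \eqref{sharp}, is applied to perturbations of a minimizing sequence. This shows that the weak limit is a solution, and strong convergence follows at once (Theorem \ref{exist}). The sequence is never split into pieces.
\item The same inequality is applied to dilations. Stability then reduces to the strict convexity of $\nu\mapsto\nu^{4/(3p)}$ (Theorem \ref{stable}). There is no second variational problem, and no regularity or decay of the waves is needed.
\end{enumerate}
These steps rely only on Plancherel's theorem, H\"older's inequality, dominated convergence and weak compactness in Hilbert space.

The individual devices have precedents, and the contribution here is the way they are combined. Translating to obtain a non-zero weak limit is Lieb's idea \cite{Lieb}, and frequency cut-offs are used for this purpose in \cite{Ge,HK}. Perturbing a minimizing sequence by a test function before passing to the limit comes from Brezis and Lieb's work on vector field equations \cite{BL}. The dilation in step (3) is the one behind sharp Gagliardo--Nirenberg inequalities \cite{EP,We}; see \cite{DST} for related comparisons of action and energy. The concluding argument by contradiction is that of Cazenave and Lions \cite{CL}.

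Sections \ref{sec-sol} and \ref{sec-stab} contain this proof. Two further results are included, neither of which it uses. Theorem \ref{nonexist} records, for $H^1$ profiles, the necessary conditions of \cite[Theorem 2.1]{EPB}; no simplification is claimed there. Section \ref{sec-decay} proves the decay theorem \cite[Theorem 5.9]{EPB}. The arguments in \cite{EHP,EPB} follow Bona and Li \cite{BoLi} and improve integrability and decay in stages. We obtain boundedness and decay together, by the known device of an operator that contracts two norms (see \cite{ChLi}). Pointwise bounds for symmetric ground states are also given in \cite{GHS}. Symmetry and analyticity are not revisited.

As in \cite{EPB}, global existence for \eqref{evol} is not proved, and stability holds for as long as the solution exists. Two statements of \cite{EPB} need small corrections, which are explained in Remarks \ref{signs} and \ref{sharpdecay}.

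\begin{remark}\label{signs}
The hypotheses of \cite[Theorem 2.2]{EPB} are $\alpha\varepsilon<0$, $c\alpha<0$ and $p<4$. If $\alpha<0$, the substitution
\[
u(x,y,t)=c^{1/p}\,v\big(cx/|\alpha|,\ \sqrt c\,y,\ c^2t/|\alpha|\big)
\]
reduces matters to
\begin{equation}\label{normal}
\alpha=-1,\qquad \varepsilon=c=1.
\end{equation}
It is an isomorphism of the energy space and preserves ground states. If $\alpha>0$ and $k$ is odd, first put $u(x,y,t)=-v(-x,y,t)$, which reverses the signs of $\alpha$, $\varepsilon$ and $c$. If $\alpha>0$ and $k$ is even, pairing \eqref{profile} with $\ff$ gives
\[
\int\Big(|c|\ff^2+\alpha|D_x^{1/2}\ff|^2+\ff_y^2+\frac{|\ff|^{p+2}}{p+1}\Big)=0.
\]
Thus $\ff=0$, and this case must be excluded from the existence theorem. We assume \eqref{normal} everywhere except in Theorem \ref{nonexist}.
\end{remark}

\medskip
\noindent{\bf Notation and Preliminaries.} Functions of $z=(x,y)$ are real-valued, unmarked integrals are over $\rr^2$, and $\|\cdot\|_r$ is the $L^r$-norm. The Fourier transform is $\widehat u(\xi,\eta)=\int e^{-i(x\xi+y\eta)}u$, and $D_x^{1/2}$ has symbol $|\xi|^{1/2}$. Put
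\[
q=p+2,\qquad \Lambda(\xi,\eta)=1+|\xi|+\eta^2.
\]
The energy space $\Z$ is the completion of $C_0^\infty(\rr^2)$ in the Hilbert norm given by
\[
\|u\|^2=\frac1{4\pi^2}\int\Lambda|\widehat u|^2=\|u\|_2^2+\T(u),\qquad \T(u)=\|D_x^{1/2}u\|_2^2+\|u_y\|_2^2 .
\]
The symbols $\langle\cdot,\cdot\rangle$, $\rightharpoonup$ and $\dist$ refer to $\Z$. Set
\[
N(u)=\frac1{p+1}\int u^q,\qquad \E(u)=\frac12\T(u)-\frac1qN(u),\qquad \F(u)=\frac12\|u\|_2^2 .
\]
The functionals $\E$ and $\F$ are the conserved quantities of \eqref{evol}. By H\"older's inequality, $N$ is Lipschitz on bounded subsets of $L^q$.

For $p<4$, a function $\ff\in\Z$ solves \eqref{profile} if
\begin{equation}\label{weak}
\langle\ff,v\rangle=\frac1{p+1}\int\ff^{p+1}v
\end{equation}
for all $v\in C_0^\infty$. By Lemma \ref{compact} and density, \eqref{weak} then holds for all $v\in\Z$. A \emph{ground state} is a non-zero solution whose action $\E+\F$ is least among non-zero solutions.

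\section{Solitary waves}\label{sec-sol}

We first recall which parameters can occur.

\begin{theorem}\label{nonexist}
If \eqref{profile} has a non-zero solution $\ff\in H^1(\rr^2)$, then $\alpha\varepsilon<0$ and $c\varepsilon(4-p)>0$.
\end{theorem}

\begin{proof}
By Sobolev's embedding and the equation, every term of \eqref{profile} is in $L^2$. Let $b(s)=h^{-1}\sin(hs)$ with $h>0$. The Fourier transform of $\ff_x\Hi\ff_x$ at $(h,0)$ is
\[
\frac{i}{4\pi^2}\int(h-\xi)|\xi|\,\widehat\ff(h-\xi,-\eta)\,\widehat\ff(\xi,\eta)\,d\xi\,d\eta .
\]
Outside the strip $0<\xi<h$, the integrand is odd under $(\xi,\eta)\mapsto(h-\xi,-\eta)$. Hence $|\int b(x)\ff_x\Hi\ff_x|\le h\|\ff\|_2^2$. Now pair \eqref{profile} with $\ff$, $b(x)\ff_x$ and $b(y)\ff_y$, integrate by parts, and let $h\to0$, so that $b'\to1$ boundedly. With $M=\|\ff\|_2^2$, $X=\|D_x^{1/2}\ff\|_2^2$, $Y=\|\ff_y\|_2^2$ and $Q=N(\ff)/q$, the results are
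\[
cM-\alpha X+\varepsilon Y=qQ,\qquad cM+\varepsilon Y=2Q,\qquad cM-\alpha X-\varepsilon Y=2Q .
\]
Thus $-\alpha X=2\varepsilon Y=pQ$ and $2cM=(4-p)Q$. Since $M,X,Y>0$, the claim follows.
\end{proof}

From here on, $0<p<4$. The proof of the main result starts with the following lemma.

\begin{lemma}\label{compact}
The space $\Z$ embeds continuously in $L^q$. Moreover, let $\{u_n\}$ be bounded in $\Z$.
\begin{enumerate}[(i)]
\item If $u_n\rightharpoonup0$, then $u_n\to0$ in $L^q$ on every bounded set.
\item If $u_n(\cdot+z_n)\rightharpoonup0$ for every sequence $\{z_n\}\subset\rr^2$, then $\|u_n\|_q\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=\sum_{j\ge0}\Delta_ju$, where $\Delta_j$ restricts the Fourier transform to the set $\{2^j\le\Lambda<2^{j+1}\}$. This set has area at most $C2^{3j/2}$. So $\Delta_ju$ is continuous, and Plancherel's theorem and the Cauchy--Schwarz inequality give
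\[
\|\Delta_ju\|_2\le2^{-j/2}\|u\|,\qquad \|\Delta_ju\|_\infty\le C2^{3j/4}\|\Delta_ju\|_2\le C2^{j/4}\|u\| .
\]
Therefore
\begin{equation}\label{block}
\|\Delta_ju\|_q^q\le\|\Delta_ju\|_\infty^p\,\|\Delta_ju\|_2^2\le C2^{-j(1-p/4)}\|u\|^q .
\end{equation}
As $p<4$, the series $\sum\Delta_ju$ converges in $L^q$, uniformly on bounded subsets of $\Z$. This proves the embedding. It also shows that it suffices to prove the conclusions of (i) and (ii) for $\Delta_ju_n$, with $j$ fixed.

For each $z$, the map $u\mapsto\Delta_ju(z)$ is a bounded linear functional on $\Z$. In case (i), therefore, $\Delta_ju_n\to0$ pointwise and boundedly, and dominated convergence applies. In case (ii), choose $z_n$ with $|\Delta_ju_n(z_n)|\ge\frac12\|\Delta_ju_n\|_\infty$. Since $\Delta_ju_n(z_n)=\Delta_j[u_n(\cdot+z_n)](0)\to0$, the first inequality in \eqref{block} gives $\|\Delta_ju_n\|_q\to0$.
\end{proof}

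Define $\mu$ by $\mu^{p/q}=\inf\{\|u\|^2: u\in\Z,\ N(u)=1\}$. The embedding shows that $\mu>0$. By homogeneity, $\inf\{\|u\|^2:N(u)=\mu\}=\mu$ and
\begin{equation}\label{sharp}
\frac{N(u)}{\mu}\le\Big(\frac{\|u\|^2}{\mu}\Big)^{q/2}\qquad\text{for all }u\in\Z ,
\end{equation}
the case $N(u)\le0$ being trivial. The set of minimizers
\[
\NN=\{u\in\Z:\ \|u\|^2=N(u)=\mu\}
\]
is the set called $\NN_c=M_\lambda$ in \cite{EPB}, where $\lambda=(p+1)\mu$.

\begin{theorem}\label{exist}
Let $0<p<4$.
\begin{enumerate}[(i)]
\item If $\|u_n\|^2\to\mu$ and $N(u_n)\to\mu$, then a subsequence of $\{u_n\}$, suitably translated, converges in $\Z$ to a solution $\ff\in\NN$ of \eqref{profile}.
\item The set $\NN$ is non-empty and coincides with the set of ground states.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\ff$ is any non-zero solution, then \eqref{weak} with $v=\ff$, followed by \eqref{sharp}, gives
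\begin{equation}\label{least}
\|\ff\|^2=N(\ff)\ge\mu .
\end{equation}

(i) Since $N(u_n)\to\mu>0$, the norms $\|u_n\|_q$ do not tend to zero. By Lemma \ref{compact}(ii), after translating and passing to a subsequence, we have $u_n\rightharpoonup\ff\ne0$.

Fix $v\in C_0^\infty$ and $\theta\in\rr$. The difference $N(u_n+\theta v)-N(u_n)$ is an integral over the support of $v$, where $u_n\to\ff$ in $L^q$ by Lemma \ref{compact}(i). Applying \eqref{sharp} to $u_n+\theta v$ and letting $n\to\infty$, we find
\[
1+\frac{N(\ff+\theta v)-N(\ff)}{\mu}\le\Big(1+\frac{2\theta\langle\ff,v\rangle+\theta^2\|v\|^2}{\mu}\Big)^{q/2}.
\]
The two sides are differentiable at $\theta=0$ and equal there, so their derivatives at $\theta=0$ agree. This is exactly \eqref{weak}. Hence $\ff$ is a non-zero solution, and by \eqref{least},
\[
\|u_n-\ff\|^2\longrightarrow\mu-\|\ff\|^2\le0 .
\]
Thus $u_n\to\ff$ in $\Z$, and $\ff\in\NN$.

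(ii) Applied to a minimizing sequence, (i) shows that $\NN\ne\emptyset$. Applied to a constant sequence, it shows that every element of $\NN$ is a solution. The action of a non-zero solution is $(\frac12-\frac1q)\|\ff\|^2$, and by \eqref{least} this is least precisely when $\ff\in\NN$.
\end{proof}

\section{Stability}\label{sec-stab}

To apply Theorem \ref{exist}(i) along the flow, we need $\E$ and $\F$ to control $N$. Put
\[
\gamma=\frac4{3p},\qquad a=\frac{2\mu}{q\gamma},\qquad \nu=\nu(u)=\frac{N(u)}\mu ,
\]
so that $2\E(u)=\T(u)-a\gamma\nu$.

\begin{lemma}\label{dilate}
On $\NN$ one has $2\E=a(1-\gamma)$ and $2\F=\mu-a$. For every $u\in\Z$ with $\nu>0$,
\begin{equation}\label{key}
2\E(u)\ge\big(\mu-2\F(u)\big)\nu^\gamma-a\gamma\nu .
\end{equation}
\end{lemma}

\begin{proof}
The dilation $u\mapsto\tau^{3/4}u(\tau x,\tau^{1/2}y)$ preserves $\F$, multiplies $\T$ by $\tau$, and multiplies $N$ by $\tau^{1/\gamma}$. For the dilated function, \eqref{sharp} reads
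\[
2\F(u)+\tau\T(u)\ge\mu\big(\tau^{1/\gamma}\nu\big)^{2/q},\qquad\tau>0 .
\]
If $u\in\NN$, equality holds at $\tau=1$. Differentiating there gives $\T(u)=a$, and hence the values of $\E$ and $\F$. For general $u$, the choice $\tau=\nu^{-\gamma}$ gives $\T(u)\ge(\mu-2\F(u))\nu^\gamma$, which is \eqref{key}.
\end{proof}

\begin{theorem}\label{stable}
Let $0<p<4/3$. For each $\rho>0$ there is a $\delta>0$ with the following property. If $u:[0,T)\to\Z$, $0<T\le\infty$, is a solution of \eqref{evol} that conserves $\E$ and $\F$, and $\dist(u(0),\NN)\le\delta$, then
\[
\sup_{0\le t<T}\dist(u(t),\NN)\le\rho .
\]
\end{theorem}

\begin{proof}
Otherwise there are such solutions $u_n$ and times $t_n$ for which $\dist(u_n(0),\NN)\to0$, while $v_n=u_n(t_n)$ satisfies $\dist(v_n,\NN)>\rho$. The set $\NN$ is bounded, and $\E$ and $\F$ are Lipschitz on bounded sets. By conservation and Lemma \ref{dilate},
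\[
2\E(v_n)\to a(1-\gamma),\qquad 2\F(v_n)\to\mu-a .
\]
The hypothesis $p<4/3$ means that $\gamma>1$. For large $n$, then, $\E(v_n)<0$, so $\nu_n=\nu(v_n)>0$ and \eqref{key} gives
\[
\big(a+o(1)\big)\nu_n^\gamma-a\gamma\nu_n\le a(1-\gamma)+o(1).
\]
Hence $\{\nu_n\}$ is bounded, and each of its limit points satisfies $\nu^\gamma\le1+\gamma(\nu-1)$. The strictly convex function $\nu^\gamma$ lies strictly above its tangent at $1$ when $\nu\neq1$. So $\nu_n\to1$, and
\[
N(v_n)\to\mu,\qquad \|v_n\|^2=2\E(v_n)+2\F(v_n)+a\gamma\nu_n\to\mu .
\]
As $\NN$ is invariant under translations, Theorem \ref{exist}(i) gives $\dist(v_n,\NN)\to0$ along a subsequence, a contradiction.
\end{proof}

\begin{remark}
Theorem 3.8 of \cite{EPB} concerns $H^s$ solutions, $s>2$, which conserve $\E$ and $\F$ and whose data are close to $\NN$ in $H^s$. Since $H^s\hookrightarrow\Z$, it is contained in Theorem \ref{stable}.
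\end{remark}

\section{Spatial Asymptotics}\label{sec-decay}

As in \cite{EPB}, we use the kernel $K$ with $\widehat K=1/\Lambda=\int_0^\infty e^{-t\Lambda}dt$. It is given by
\begin{gather*}
K(x,y)=\int_0^\infty e^{-t}P_t(x)G_t(y)\,dt,\\
P_t(x)=\frac{t}{\pi(t^2+x^2)},\qquad G_t(y)=\frac{e^{-y^2/(4t)}}{\sqrt{4\pi t}} ,
\end{gather*}
and is positive, even and integrable. Taking $v=K*\psi$ with $\psi\in C_0^\infty$ in \eqref{weak} shows that every solution $\ff\in\Z$ satisfies
\begin{equation}\label{conv}
\ff=K*(V\ff),\qquad V=\frac{\ff^p}{p+1}\in L^{q/p}.
\end{equation}

\begin{lemma}\label{kernel}
Let $0<p<4$, $|\sigma|<1$ and $w(x,y)=(1+x^2)e^{\sigma y}$. There is a constant $B$ such that, for all measurable $U$ and $f$,
\[
\|K*(Uf)\|_q\le B\|U\|_{q/p}\|f\|_q,\qquad
\|w\,[K*(Uf)]\|_\infty\le B\|U\|_{q/p}\|wf\|_\infty .
\]
\end{lemma}

\begin{proof}
The exponent conjugate to $q/p$ is $r=q/2$. By the inequalities of Young and H\"older, it suffices to show that
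\[
\|K\|_r<\infty\qquad\text{and}\qquad\sup_z\big\|w(z)K(z-\cdot)/w\big\|_r<\infty .
\]
Let $\beta=1-1/r=p/q$. Scaling gives $\|P_t\|_{L^r(\rr)}=Ct^{-\beta}$ and $\|G_t\|_{L^r(\rr)}=Ct^{-\beta/2}$. From $1+x^2\le2(1+x'^2)+2(x-x')^2$ and $x^2P_t(x)\le t/\pi$, we get
\[
\frac{1+x^2}{1+x'^2}\,P_t(x-x')\le2P_t(x-x')+\frac{t}{1+x'^2}.
\]
Completing the square gives $e^{\sigma y}G_t(y)=e^{\sigma^2t}G_t(y-2\sigma t)$. By Minkowski's inequality, both quantities above are therefore at most
\[
C\int_0^\infty e^{-(1-\sigma^2)t}\,(t^{-\beta}+t)\,t^{-\beta/2}\,dt .
\]
This is finite, because $p<4$ means $3\beta/2<1$.
\end{proof}

\begin{theorem}\label{decay}
Let $0<p<4$ and $0\le\sigma<1$. Every solution $\ff\in\Z$ of \eqref{profile} satisfies
\begin{equation}\label{pointwise}
|\ff(x,y)|\le\frac{C\,e^{-\sigma|y|}}{1+x^2}\qquad\text{almost everywhere},
\end{equation}
with $C$ depending on $\ff$ and $\sigma$. In particular, $|x|^se^{\sigma|y|}\ff$ belongs to $L^\infty$ for $0\le s\le2$ and to $L^1$ for $0\le s<1$.
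\end{theorem}

\begin{proof}
Let $\chi$ be the indicator function of $\{z:|z|\le R,\ |\ff(z)|\le R\}$. By dominated convergence, we can fix $R$ so large that $B\|(1-\chi)V\|_{q/p}\le\frac12$. Write \eqref{conv} as
\[
\ff=g+A\ff,\qquad g=K*(V\chi\ff),\qquad Af=K*\big((1-\chi)Vf\big).
\]
By Lemma \ref{kernel}, $A$ has norm at most $\frac12$ for each of the norms $\|f\|_q$ and $\|wf\|_\infty$. Both norms of $g$ are finite, since $\chi\ff$ is bounded and has bounded support. Using the first norm, $\ff=\sum_{n\ge0}A^ng$ in $L^q$. Using the second, $\|w\ff\|_\infty\le2\|wg\|_\infty$.

The same holds with $-\sigma$ in place of $\sigma$, which proves \eqref{pointwise}. The last assertion follows from \eqref{pointwise} with a slightly larger $\sigma$.
\end{proof}

Since $\ff$ is bounded, $\ff^{p+1}\in L^2$, and so $\ff\in H^1$ by \eqref{conv}. Thus the waves of Theorem \ref{exist} lie in the class considered in Theorem \ref{nonexist}. In the original variables, the range of exponential rates is $0\le\sigma<\sqrt{|c|}$.

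\begin{remark}\label{sharpdecay}
Theorem 5.9 of \cite{EPB} asserts that $|x|^se^{\sigma|y|}\ff\in L^1\cap L^\infty$ for $0\le s<3/2$. Theorem \ref{decay} gives all of this except the $L^1$ assertion for $s\ge1$, and that assertion is false. Indeed, let $p=1$ and $\ff\ne0$, so that $\ff=\frac12K*\ff^2$. Since $\int_\rr|x|P_t(x-x')\,dx=\infty$ for all $t$ and $x'$, Tonelli's theorem gives $\int|x|\ff=\infty$. As $\ff\in L^1$, it follows that $|x|^s\ff\notin L^1$ for every $s\ge1$.
\end{remark}

\end{document}
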